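\documentclass[12pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage{hyperref}

\newcommand{\RR}{{\mathscr R}}
\newcommand{\R}{\mathbb R}
\newcommand{\B}{\mathcal B}
\newcommand{\zero}{\widehat 0}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\sh}{\operatorname{sh}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
{\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}}

\numberwithin{equation}{section}

\begin{document}

\title[$\RR$-trivial monoids and Gaussian elimination]
{Markov chains, $\RR$-trivial monoids and Gaussian elimination}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the theorem of Ayyer, Schilling,
Steinberg and Thi\'ery on random walks on $\RR$-trivial monoids. The
eigenvalues, their multiplicities and the criterion for diagonalizability all
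follow from one elimination lemma, with no representation theory. The
stationary distribution and the bound on the mixing time follow from one
telescoping sum. The same lemma gives the spectra of both Toom--Tsetlin models
directly, and proves the conjectured multiplicities for the model with
interlibrary loan.
\end{abstract}


\maketitle
\tableofcontents

\section{Introduction}

Many Markov chains on a finite set $\Omega$ evolve by applying, at each step, a
map drawn at random from a fixed collection. These maps generate a monoid, and
for suitable monoids the chain can be solved exactly. Bidigare, Hanlon and
Rockmore~\cite{BHR} found the eigenvalues for face monoids of hyperplane
arrangements. Brown and Diaconis~\cite{BD} added diagonalizability and the
stationary distribution, and Brown~\cite{Brown} extended the theory to left
regular bands.

Ayyer, Schilling, Steinberg and Thi\'ery~\cite{ASST} carried this theory over
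to all finite $\RR$-trivial monoids. Their main result has four parts:
\begin{enumerate}
\item a formula for the eigenvalues and their multiplicities
\cite[Theorem~4.2]{ASST}, which goes back to Steinberg~\cite{Ste06};
\item a criterion for diagonalizability \cite[Theorem~4.3]{ASST};
\item a formula for the stationary distribution
\cite[Theorems~4.10 and~4.12]{ASST};
\item a bound on the distance to stationarity
\cite[Theorem~4.21 and Corollary~4.22]{ASST}.
\end{enumerate}
We prove all four in full generality, as Theorems~\ref{t:spectrum},
\ref{t:diagonal}, \ref{t:stationary} and~\ref{t:mixing}. The only tools are
elementary linear algebra and M\"obius inversion.

\smallskip
\paragraph{\textbf{The method}}
Write each element $s$ of the monoid as a $0/1$ matrix acting on $\R\Omega$.
Multiplying a row of $s$ by another element $a$ gives the corresponding row of
$sa$. In an $\RR$-trivial monoid, either $sa=s$ or $sa$ lies strictly below $s$.
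So stack all the matrices, with the lower elements first, and delete every row
that depends linearly on earlier rows. The remaining rows form a basis in which
the whole monoid is triangular, with a known diagonal. This gives~(1), and back
substitution gives~(2).

\smallskip
\paragraph{\textbf{Earlier proofs}}
The proof of~(1) in~\cite{ASST} takes a composition series and quotes the
classification of the simple modules. The basis just described replaces both.
We keep the last step, M\"obius inversion of fixed point counts, which is that
of~\cite{Brown,Ste06}. For hyperplane walks, Athanasiadis and
Diaconis~\cite{AD} avoid representation theory by computing the traces of all
powers of the transition matrix; that argument does not give
diagonalizability.

The shortest earlier proof of~(2) that we know is Steinberg's~\cite{Ste10},
written for left regular bands and adapted in~\cite{ASST}. It attaches two
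polynomials to each element, uses their divisibility relations in an induction
to bound the minimal polynomial in the monoid algebra, and then passes to the
action on $\Omega$. We start from the same observation about $sa$, but simply
correct each row to an eigenvector. Other constructions of eigenvectors, for
left regular bands and hyperplane walks, are due to Saliola~\cite{Sal} and
Pike~\cite{Pike}.

It is well known that the right \emph{regular} representation of an
$\RR$-trivial monoid is triangular; see~\cite{NRS}, and~\cite{Ste26} for a
recent use. The point here is that the row spaces carry this triangular form
over to any action, without having to be independent. Grinberg and
Lafreni\`ere~\cite{GL} use a filtration by partial sums of subspaces in a
similar way for the one-sided cycle shuffles.

In~\cite{ASST}, parts~(3) and~(4) come from expanding the $n$-step distribution
in complete symmetric polynomials and passing to the limit; see~\cite{RS} for
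another derivation of~(3). We use a finite identity instead. It is the
fundamental matrix identity for an absorbing chain, written in the monoid
algebra, and it expresses the description by rejected steps in
\cite[Remark~4.11]{ASST} and, earlier, in~\cite{BD}. Sums over reduced words
appear in~\cite{Brown}, and the bound by the probability of non-absorption is
from~\cite{BD}.

\smallskip
\paragraph{\textbf{The Toom--Tsetlin model}}
The principal new example in~\cite{ASST} is a library with several copies of
each book. Its spectrum is obtained there by way of the free tree monoid. Our
lemma applies to this chain directly, so that one need not even check
$\RR$-triviality. For the variant with interlibrary loan it also proves the
multiplicity formula of \cite[Conjecture~6.8]{ASST}, of which we know no
earlier proof. We do not revisit the other examples of that paper.

\smallskip
\paragraph{\textbf{Structure of the paper}}
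Section~\ref{s:background} fixes notation and proves the few facts about
monoids that we need. Section~\ref{s:walks} proves the main result.
Section~\ref{s:toom}, on which the main result does not depend, treats the
Toom--Tsetlin model.

\section{Background on random walks and monoids}
\label{s:background}

\subsection{Random walks}
Let a finite monoid $M$ act on the left of a finite non-empty set $\Omega$, and
let $P$ be a probability on $M$. The \emph{random walk driven by $P$} has the
column stochastic transition matrix
\[
  T(\alpha,\beta)=P(\{a\in M\mid a\beta=\alpha\}).
\]
We identify $P$ with $\sum_a P(a)a\in\R M$, so that $T$ is the matrix of $P$
acting on $\R\Omega$. For $x$ in $\R M$ or $\R\Omega$, we write $x(E)$ for the
sum of the coefficients of $x$ over a subset $E$. The total variation norm is
$\|x\|_{TV}=\frac12\|x\|_1$. The walk is \emph{ergodic} if some power of $T$
has only positive entries. Throughout, $N$ is the submonoid generated by the
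support of $P$.

Let $V$ be the space of row vectors, that is, of functions $\Omega\to\R$. The
monoid acts on the right of $V$ by $fa=f\circ a$, and $fT=\sum_aP(a)\,fa$.

\subsection{$\RR$-trivial monoids}
Write $t\le s$ if $t\in sM$. From now on $M$ is \emph{$\RR$-trivial}, which
means that $\le$ is a partial order. Since $sab\le sa\le s$, we have
\begin{equation}\label{e:cancel}
  sab=s \iff sa=s \text{ and } sb=s .
\end{equation}
Let $\Lambda(M)$ be the set of left ideals $Me$ with $e$ idempotent, ordered by
inclusion, and let $\mu$ be its M\"obius function. For each $X\in\Lambda(M)$
fix an idempotent $e_X$ with $X=Me_X$. The next lemma is standard
(compare~\cite{Sch,BBBS}).

\begin{lemma}\label{l:descent}
For each $s\in M$ there is $d(s)\in\Lambda(M)$ such that $sa=s$ if and only if
$d(s)\subseteq Ma$.
\end{lemma}

\begin{proof}
Let $e$ be a minimal element of the submonoid $S=\{a\mid sa=s\}$. If $a\in S$,
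then $ea\in S$ and $ea\le e$, so $ea=e$. Hence $e$ is idempotent and
$Me\subseteq Ma$. Conversely, if $e=ba$, then $sba=s$, and $sa=s$
by~\eqref{e:cancel}. Take $d(s)=Me$.
\end{proof}

Being the smallest $Ma$ with $a\in S$, the ideal $d(s)$ is unique; it is the
right descent map of~\cite{ASST}. Note that $d(e_X)=X$, since $e_X$ fixes
itself and $e_Xa=e_X$ implies $X\subseteq Ma$. Put
\[
  \lambda_X=\sum_{Ma\supseteq X}P(a),\qquad
  \lambda(s)=\lambda_{d(s)}=\sum_{sa=s}P(a).
\]

Finally, let $\zero$ be the set of minimal elements of $M$, that is, of those
$z$ with $za=z$ for all $a$. This is an ideal, and it lies in every ideal $I$
because $z=za$ for $a\in I$. Thus $\zero$ is the minimal ideal of $M$. The
probability $P$ is \emph{adapted} if $\zero\subseteq N$.

\section{Random walks on $\RR$-trivial monoids}
\label{s:walks}

\subsection{Eigenvalues and multiplicities}
Let $(F_i)$ be a family of subspaces, indexed by a finite poset, whose sum is a
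finite-dimensional space $U$. Say that an operator $A$, acting on the right of
$U$, \emph{has diagonal $(\alpha_i)$} if
\[
  F_i(A-\alpha_i)\subseteq\sum_{j<i}F_j\qquad\text{for all } i.
\]

\begin{lemma}[Elimination]\label{l:elimination}
There are integers $k_i\ge0$ and a basis of $U$, depending only on the family,
such that the following hold for every operator $A$ with diagonal $(\alpha_i)$.
\begin{enumerate}
\item In this basis $A$ is triangular, and each index $i$ contributes $k_i$
diagonal entries equal to $\alpha_i$.
\item If $\alpha_j\ne\alpha_i$ whenever $j<i$, then $A$ is diagonalizable.
\end{enumerate}
\end{lemma}

\begin{proof}
Go through the indices along a linear extension. At the index $i$, adjoin
vectors of $F_i$, say $k_i$ of them, to obtain a basis of the sum of the
subspaces met so far. The operator $A-\alpha_i$ sends each new vector into the
span of the earlier ones. This proves~(1).

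For~(2), we show by induction that each $u\in F_i$ is a sum of eigenvectors
with eigenvalues among the $\alpha_j$, $j\le i$. By the inductive hypothesis,
$u(A-\alpha_i)=\sum_{j<i}u_j$ with $u_jA=\alpha_ju_j$. Then
\[
  u-\sum_{j<i}\frac{u_j}{\alpha_j-\alpha_i}
\]
is killed by $A-\alpha_i$, as required.
\end{proof}

\begin{theorem}\label{t:spectrum}
For every action of $M$ on $\Omega$ and every probability $P$,
\[
  \det(\xi-T)=\prod_{X\in\Lambda(M)}(\xi-\lambda_X)^{m_X},
  \qquad\text{where}\quad m_X=\sum_{Y\subseteq X}|e_Y\Omega|\,\mu(Y,X).
\]
\end{theorem}

\begin{proof}
Apply Lemma~\ref{l:elimination} to the row spaces $F_s=Vs$ with $s\in M$. Their
sum is $V$ because $1\in M$. An element $a$ fixes $F_s$ pointwise if $sa=s$,
and otherwise maps it into $F_{sa}$, where $sa<s$. So $a$ has diagonal entry
$1$ at $s$ if $sa=s$, and $0$ otherwise. Consequently $T$ has diagonal
$(\lambda(s))$, which gives the product formula with
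$m_X=\sum_{d(s)=X}k_s$.

By Lemma~\ref{l:descent}, the diagonal entry of $e_X$ at $s$ is $1$ exactly
when $d(s)\subseteq X$. The trace of $e_X$ is its number of fixed points, so
$|e_X\Omega|=\sum_{Y\subseteq X}m_Y$. M\"obius inversion finishes the proof.
\end{proof}

\subsection{Diagonalizability}
The hypothesis below is imposed in~\cite{ASST} for all $s\in M$; we need it
only for $s\in N$.

\begin{theorem}\label{t:diagonal}
Suppose that $\lambda(t)\ne\lambda(s)$ whenever $s\in N$, $t\in sN$ and
$t\ne s$. Then $T$ is diagonalizable for every action of $M$. In particular,
taking $\Omega=M$, left multiplication by $P$ on $\R M$ is diagonalizable.
\end{theorem}

\begin{proof}
Use only the spaces $F_s$ with $s\in N$, placing $t$ below $s$ when $t\in sN$.
This is a partial order, since $t\in sN$ implies $t\le s$. As $1\in N$ and
$\supp P\subseteq N$, the spaces still have sum $V$ and $T$ still has diagonal
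$(\lambda(s))$. Apply Lemma~\ref{l:elimination}(2).
\end{proof}

\begin{remark}
Both theorems hold for arbitrary weights $P(a)$ in any field. The only change
is to use the rank of the idempotent $e_X$ in place of its trace.
\end{remark}

\subsection{The stationary distribution}
In this subsection and the next, $P$ is adapted and $M$ acts transitively on
$\Omega$. The case stated in~\cite[Section~4]{ASST} is $\Omega=\zero$. Every
$z\in\zero$ acts as a constant map, because $z(a\alpha)=z\alpha$ for all $a$.
Also $\lambda(s)<1$ for $s\notin\zero$: otherwise $sN=\{s\}$, and then
$s=sz\in\zero$ for $z\in\zero$.

A word $w=a_1\cdots a_k$ over $\supp P$ is \emph{reduced} if its partial
products $s_i=a_1\cdots a_i$ satisfy $1=s_0>s_1>\dots>s_k$. There are finitely
many such words, including the empty one. Put
\[
  [w]=s_k,\qquad p(w)=\prod_{i=1}^k\frac{P(a_i)}{1-\lambda(s_{i-1})},
\]
and define two elements of $\R M$ by the following sums over reduced words:
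\[
  \pi=\sum_{[w]\in\zero}p(w)\,[w],\qquad
  g=\sum_{[w]\notin\zero}\frac{p(w)}{1-\lambda([w])}\,[w].
\]

\begin{lemma}\label{l:telescope}
We have $g(1-P)=1-\pi$.
\end{lemma}

\begin{proof}
Since $s(1-P)=(1-\lambda(s))s-\sum_{sa\ne s}P(a)\,sa$, the term of $g$ indexed
by $w$ contributes
\[
  p(w)[w]-\sum_{a\,:\,wa\text{ reduced}}p(wa)[wa].
\]
In the total, each reduced word with value outside $\zero$ occurs once with a
plus sign, and each non-empty reduced word occurs once with a minus sign. What
remains is $1-\pi$.
\end{proof}

\begin{theorem}\label{t:stationary}
The walk is ergodic, and its unique stationary distribution is $\pi\omega$,
for any $\omega\in\Omega$. In particular, the stationary distribution on
$\zero$ is
\[
  \pi(z)=\sum_{\substack{a_1\cdots a_k\text{ reduced}\\ [a_1\cdots a_k]=z}}\
  \prod_{i=1}^k\frac{P(a_i)}{1-\lambda_{d(a_1\cdots a_{i-1})}}.
\]
\end{theorem}

\begin{proof}
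Summing coefficients in Lemma~\ref{l:telescope} shows that $\pi$ is a
probability. Since $T$ is stochastic, $Px=x$ for some non-zero
$x\in\R\Omega$. For any such $x$, the lemma gives $x=\pi x$, and
$\pi x=x(\Omega)\,\pi\omega$ because $\zero$ acts by constant maps. So the
fixed space of $T$ is spanned by $\pi\omega$.

By transitivity, each $\alpha\in\Omega$ is the value of some
$z\in\zero\subseteq N$. As $za=z$ for all $a$, we have
$T^n(\alpha,\beta)\ge P^n(z)>0$ for all $\beta$ and all large $n$.
\end{proof}

\subsection{Absorption and mixing}
Let $a_1,a_2,\dots$ be independent with law $P$, and let $\tau$ be the first
$n\ge 0$ with $a_1\cdots a_n\in\zero$. Put
$t_n=\Pr\{\tau>n\}=P^n(M\setminus\zero)$.

\begin{theorem}\label{t:mixing}
We have $E[\tau]=g(M)$, and for every initial distribution $\nu$ on $\Omega$,
\[
  \|T^n\nu-\pi\omega\|_{TV}\le P^n(M\setminus\zero)\le\frac{g(M)}{n+1}.
\]
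\end{theorem}

\begin{proof}
Let $x=\nu-\pi\omega$, so that $T^n\nu-\pi\omega=\sum_sP^n(s)\,sx$. We have
$sx=0$ for $s\in\zero$, and $\|sx\|_{TV}\le1$ for every $s$. This gives the
first inequality.

Multiply the identity of Lemma~\ref{l:telescope} on the right by
$1+P+\dots+P^n$, and sum the coefficients outside $\zero$. Since $\zero$ is an
ideal, we get
\[
  t_0+\dots+t_n=g(M)-(gP^{n+1})(M\setminus\zero),
\]
where the subtracted term lies between $0$ and $g(M)t_{n+1}$. The $t_n$ are
non-increasing, so $(n+1)t_n\le g(M)$. Hence $t_n\to0$, and
$E[\tau]=\sum_nt_n=g(M)$.
\end{proof}

To recover the formulas of~\cite{ASST} in terms of chains, group the reduced
words according to $\sigma=(1=s_0>\dots>s_k)$. Writing
$P(\sigma)=\prod_{i=1}^kP(\{a\mid s_{i-1}a=s_i\})$, we obtain
\[
  \pi(z)=\sum_{\sigma\,:\,s_k=z}
  \frac{P(\sigma)}{\prod_{i<k}(1-\lambda_{d(s_i)})},\qquad
  E[\tau]=\sum_{\sigma\,:\,s_k\notin\zero}
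  \frac{P(\sigma)}{\prod_{i\le k}(1-\lambda_{d(s_i)})}.
\]

We also record the special case \cite[Corollaries~4.4 and~4.15]{ASST} of a
\emph{left regular band}, a monoid satisfying $a^2=a$ and $aba=ab$. It is
$\RR$-trivial, since $sab=s$ implies $sa=saba=sab=s$.

\begin{corollary}
Let $M$ be a left regular band and $P$ any probability. Then $T$ is
diagonalizable for every action, and
$P^n(M\setminus\zero)=-\sum_{X\ne\zero}\mu(\zero,X)\lambda_X^n$.
\end{corollary}

\begin{proof}
Let $t=sa_1\cdots a_k\ne s$ with all $a_i\in\supp P$. By the identity $aba=ab$,
every element that fixes $s$ on the right also fixes $t$, and so does every
$a_i$. Some $a_i$ does not fix $s$. Hence $\lambda(t)>\lambda(s)$, and
Theorem~\ref{t:diagonal} applies.

Next, $\zero$ is the least element of $\Lambda(M)$, and every $Ma$ belongs to
$\Lambda(M)$. So $\sum_{X\subseteq Ma}\mu(\zero,X)$ is $1$ if $a\in\zero$ and
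$0$ otherwise. Average this over $a$ with respect to $P^n$. The event
$X\subseteq Ma$ says that $e_Xa=e_X$, so it has probability $\lambda_X^n$
by~\eqref{e:cancel}. Thus $P^n(\zero)=\sum_X\mu(\zero,X)\lambda_X^n$, and the
term $X=\zero$ equals $1$.
\end{proof}

\section{The Toom--Tsetlin model}
\label{s:toom}

\subsection{First variant: fixed content}
Let $\B$ be an alphabet of $q$ books, and let $\Omega$ be the set of words with
$n_b$ copies of each $b\in\B$. Denote by $(b,j)$ the $j$th copy of $b$ from the
left, and by $C$ the set of all copies. For $v=(b,j)$, the map $\partial_v$
moves $v$ to the place immediately after $(b,j-1)$, or to the front if $j=1$.
The chain applies $\partial_v$ with probability $x_v$.

For $K\subseteq C$, put $K_b=\{j\mid(b,j)\in K\}$ and
$\lambda_K=\sum_{v\notin K}x_v$. Fix a word with $|K_b|$ copies of each $b$.
Let $\sh(K)$ be the number of its rearrangements, and $D(K)$ the number of its
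\emph{derangements}, the rearrangements that differ from it in every position.
Sorting rearrangements by the set of positions that change gives
\begin{equation}\label{e:derangements}
  \sh(J)=\sum_{K\subseteq J}D(K).
\end{equation}
The following is \cite[Theorems~6.2 and~6.5]{ASST}.

\begin{theorem}\label{t:toom}
The transition matrix has characteristic polynomial
$\prod_{K\subseteq C}(\xi-\lambda_K)^{D(K)}$. It is diagonalizable if the
$\lambda_K$ are distinct.
\end{theorem}

\subsection{Second variant: interlibrary loan}
Now take $n_b=L$ for all $b$, and observe only the first $L$ letters. If $v$ is
among them, then $\partial_v$ rearranges these letters. If not, then $v$ either
enters at its destination and pushes out the last letter, or stays out of
sight. So the $\partial_v$ induce maps on $\B^L$, and these define the model of
\cite[Section~6.2]{ASST}.

Call $K\subseteq C$ \emph{admissible} if every $K_b$ is non-empty and
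$\sum_b\max K_b\le L+q-1$. In that case let $K^\circ$ be obtained by deleting
the largest element of each $K_b$. The following contains
\cite[Theorems~6.7 and~6.10, and Conjecture~6.8]{ASST}, where the eigenvalues
are indexed by the complements of the $K_b$.

\begin{theorem}\label{t:loan}
The transition matrix on $\B^L$ has characteristic polynomial
\[
  (\xi-1)\prod_{K\text{ admissible}}(\xi-\lambda_K)^{(q-1)D(K^\circ)}.
\]
It is diagonalizable if the $\lambda_K$, $K\subseteq C$, are distinct.
\end{theorem}

\subsection{Proof of Theorems~\ref{t:toom} and~\ref{t:loan}}

\begin{proof}[Proof of Theorem~\ref{t:toom}]
Let $F_K\subseteq V$ consist of the functions that depend only on the relative
order of the copies in $K$; thus $F_C=V$. If $v\notin K$, then $\partial_v$
fixes $F_K$ pointwise. If $v=(b,j)\in K$, then $F_K\partial_v\subseteq F_{K'}$,
where $K'$ is obtained by replacing $v$ with $(b,j-1)$, or by deleting $v$ if
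$j=1$. Place one subset below another if it has a smaller value of
$\sum_{(b,j)\in K}j$, so that $K'<K$. Then $\partial_v$ has diagonal entry $1$
at $K$ if $v\notin K$, and $0$ otherwise, and $T$ has diagonal $(\lambda_K)$.
Lemma~\ref{l:elimination} gives diagonalizability, and it remains to find the
multiplicities $k_K$.

For $J\subseteq C$, let $e_J$ apply each $\partial_{(b,j)}$ with
$(b,j)\notin J$ once, in order of increasing $j$, with ties broken in a fixed
way. As a product of triangular matrices, $e_J$ has diagonal entry $1$ at $K$
if $K\subseteq J$, and $0$ otherwise. Its trace is therefore
$\sum_{K\subseteq J}k_K$.

Cut the sequence of copies of each book just before each member of $J$. This
produces a possibly empty \emph{initial block}, followed by blocks whose
\emph{heads} lie in $J$. Each move of $e_J$ either starts an initial block at
the front, or attaches a copy to the assembled part of its own block. No move
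splits an assembled part or changes the relative order of the heads. Hence
$e_J\omega$ consists of a word $h$, made of the initial blocks in a fixed
order, followed by the other blocks in the order of their heads in $\omega$.
So $e_J$ is idempotent and has $\sh(J)$ fixed points, one for each shuffle of
the blocks. Comparing $\sum_{K\subseteq J}k_K=\sh(J)$
with~\eqref{e:derangements} gives $k_K=D(K)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:loan}]
The functions of the first $L$ letters form a subspace $W\subseteq V$ that is
invariant under all $\partial_v$, so diagonalizability is inherited from
Theorem~\ref{t:toom}. List the spaces $F_K$ along a linear extension and
intersect their partial sums with $W$. This gives a chain of subspaces of $W$
for which the $\partial_v$ have the same diagonals as before. By
Lemma~\ref{l:elimination}, the eigenvalues on $W$ are the $\lambda_K$, with
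multiplicities $k'_K$ such that $\sum_{K\subseteq J}k'_K$ is the trace of $e_J$
on $W$. This trace is the number $c_J$ of distinct prefixes of length $L$ of
the words in $e_J\Omega$.

To count these prefixes, start from $h$ and append blocks one at a time,
stopping once the length is at least $L$. While the length is less than $L$, no
book is exhausted. So there are exactly $q$ choices for the next block, and
they begin with different letters. The prefixes thus correspond to the leaves
of a tree whose internal nodes all have $q$ children, and $c_J$ is $1$ plus
$q-1$ times the number of internal nodes.

An internal node is specified by two data. The first is the next unused head
$(b,j_b)\in J$ of each book, subject to the length $\sum_b(j_b-1)$ being at
most $L-1$. The second is a shuffle of the blocks with heads in
$J'=\{(b,j)\in J\mid j<j_b\}$. By~\eqref{e:derangements}, there are
$\sum_{H\subseteq J'}D(H)$ such shuffles. As $(j_b)$ and $H$ vary, the set
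$K=H\cup\{(b,j_b)\mid b\in\B\}$ runs once through the admissible subsets of
$J$, and $K^\circ=H$. Therefore
\[
  \sum_{K\subseteq J}k'_K=c_J
  =1+(q-1)\sum_{\substack{K\subseteq J\\K\text{ admissible}}}D(K^\circ).
\]
(If some $J_b$ is empty, then $h$ already has length at least $L$, and the last
sum is empty.) Since this holds for every $J$, we conclude that
$k'_\emptyset=1$, that $k'_K=(q-1)D(K^\circ)$ for admissible $K$, and that all
other $k'_K$ vanish. Finally, $\lambda_\emptyset=1$.
\end{proof}

\begin{thebibliography}{ASST15}

\bibitem[AD10]{AD}
C.~A. Athanasiadis and P.~Diaconis,
\emph{Functions of random walks on hyperplane arrangements},
Adv. in Appl. Math. \textbf{45} (2010), 410--437.

\bibitem[ASST15]{ASST}
A.~Ayyer, A.~Schilling, B.~Steinberg and N.~M. Thi\'ery,
\emph{Markov chains, $\mathscr R$-trivial monoids and representation theory},
Internat. J. Algebra Comput. \textbf{25} (2015), 169--231.
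Statement numbers refer to arXiv:1401.4250.

\bibitem[BBBS11]{BBBS}
C.~Berg, N.~Bergeron, S.~Bhargava and F.~Saliola,
\emph{Primitive orthogonal idempotents for $R$-trivial monoids},
J. Algebra \textbf{348} (2011), 446--461.

\bibitem[BD98]{BD}
K.~S. Brown and P.~Diaconis,
\emph{Random walks and hyperplane arrangements},
Ann. Probab. \textbf{26} (1998), 1813--1854.

\bibitem[BHR99]{BHR}
P.~Bidigare, P.~Hanlon and D.~Rockmore,
\emph{A combinatorial description of the spectrum for the Tsetlin library and
its generalization to hyperplane arrangements},
Duke Math. J. \textbf{99} (1999), 135--174.

\bibitem[Bro00]{Brown}
K.~S. Brown,
\emph{Semigroups, rings, and Markov chains},
J. Theoret. Probab. \textbf{13} (2000), 871--938.

\bibitem[GL22]{GL}
D.~Grinberg and N.~Lafreni\`ere,
\emph{The one-sided cycle shuffles in the symmetric group algebra},
arXiv:2212.06274.

\bibitem[NRS19]{NRS}
E.~Nijholt, B.~Rink and S.~Schwenker,
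\emph{A new algorithm for computing idempotents of $\mathcal R$-trivial
monoids}, arXiv:1906.02844.

\bibitem[Pik13]{Pike}
J.~Pike,
\emph{Eigenfunctions for random walks on hyperplane arrangements},
Ph.D. thesis, University of Southern California, 2013.

\bibitem[RS19]{RS}
J.~Rhodes and A.~Schilling,
\emph{Unified theory for finite Markov chains},
Adv. Math. \textbf{347} (2019), 739--779.

\bibitem[Sal12]{Sal}
F.~Saliola,
\emph{Eigenvectors for a random walk on a left-regular band},
Adv. in Appl. Math. \textbf{48} (2012), 306--311.

\bibitem[Sch08]{Sch}
M.~Schocker,
\emph{Radical of weakly ordered semigroup algebras},
J. Algebraic Combin. \textbf{28} (2008), 231--234.

\bibitem[Ste06]{Ste06}
B.~Steinberg,
\emph{M\"obius functions and semigroup representation theory},
J. Combin. Theory Ser. A \textbf{113} (2006), 866--881.

\bibitem[Ste10]{Ste10}
B.~Steinberg,
\emph{A simple proof of Brown's diagonalizability theorem},
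arXiv:1010.0716.

\bibitem[Ste26]{Ste26}
B.~Steinberg,
\emph{Integral quiver presentations for $\mathscr R$-trivial semigroup
algebras}, arXiv:2609.15874.

\end{thebibliography}

\end{document}
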